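\documentclass{scrartcl}
\KOMAoptions{paper=letter}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,thmtools,thm-restate}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Existence Proof for Pseudo-Market Equilibria Beyond Expected Utility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Becker, Brandt, and Rammohan recently showed that the Hylland--Zeckhauser pseudo-market has an equilibrium whenever preferences over lotteries are continuous and convex. As a result, weakly efficient and envy-free random assignments exist without independence or transitivity. We give a proof of less than a page whose only outside ingredient is Brouwer's fixed-point theorem. The proof does not need convex weak upper contour sets, and it allows preferences to depend on prices. The latter makes their two other existence theorems, both about skew-symmetric bilinear (SSB) utility functions, short consequences of the first. When agents attach a suitable value to unspent money, the same market yields equilibria with cost-minimization as well as efficient and approximately envy-free random assignments.
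\end{abstract}

\section{Introduction}

A classic way to assign $n$ indivisible objects to $n$ agents fairly is to hand out equal amounts of artificial money and let the agents buy probability shares of the objects. \citet{HyZe79} proved that this pseudo-market has an equilibrium when agents maximize expected (vNM) utility. The main theorem of \citet[Theorem~2]{BBR26} extends this to all continuous and convex preference relations over lotteries, which may be intransitive and may violate independence.

Their proof applies Kakutani's theorem to demand and price correspondences. It takes five lemmas to establish the required properties of budget sets, demand sets, and price updates, and these lemmas in turn invoke the maximal-element theorem of \citet{Sonn71} and Berge's maximum theorem. Two further existence theorems concern skew-symmetric bilinear (SSB) preferences, and each has its own application of Kakutani's theorem. One provides equilibria with cost-minimization. The other provides efficient and approximately envy-free random assignments by adjusting welfare weights and analyzing an envy graph.

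We prove the main theorem directly from Brouwer's theorem. The proof never selects a best affordable lottery. It only moves each agent toward an average of finitely many lotteries that she could hold up as objections to her current one. There is thus no need to show that demand sets are non-empty or convex, or that any correspondence is hemicontinuous.

The argument is no longer when preferences depend on prices, and this generality lets us dispense with the other two fixed-point constructions. Suppose that every agent values unspent money at a small positive rate. In equilibrium, no agent could then get an equally good lottery for less, which implies efficiency. Any envy is bounded by the value of one budget, which is small. A different choice of the rate gives cost-minimization.

\subsection*{Related Work}

The three theorems proved here are due to \citet{BBR26}, apart from the weaker hypotheses in Theorem~\ref{thm:main}. We use none of their results in our proofs.

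The closest earlier argument is that of \citet{GaMa75} for economies without ordered preferences. From them we take the device of combining the preference relation and the strict budget constraint into one set of improvements, with an additional player who sets prices. Step~1 of our proof is a special case of their fixed-point theorem, which they derive from Michael's selection theorem and Kakutani's theorem. We prove this case in a few lines by combining the finite-cover argument of \citet{Brow68} with the averaging map of \citet{Nash51}. Another route is the theorem of \citet{ShSo75} on abstract economies, which also accommodates price-dependent preferences. That route requires continuity of the budget correspondences, and the theorem itself rests on the maximum theorem and Kakutani's theorem. Our price normalization follows \citet{HyZe79} and plays the role of the budget slack of \citet{MasC92}.

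Brouwer's theorem has been applied to pseudo-markets with vNM utilities by \citet{VaYa25}, \citet{FHHH21}, and \citet{Brav21}, and to Walrasian equilibria by \citet{Gean03}. These arguments work with utility functions, which need not exist in the present setting.

Money as a remedy for satiation appears in the work of \citet{Kaji96} and \citet{AlLe08}, and \citet{EMZ19} limit incomes by the cost of satiation. Our treatment of SSB preferences is in the same spirit. To our knowledge, it is new that the two SSB theorems follow from the market theorem in this way. It replaces the welfare-weight argument that \citet{BBR26} build on the work of \citet{CoTa21} and \citet{ABB15}.

\section{Preliminaries}

We use the model of \citet{BBR26}. There are agents $N=\{1,\dots,n\}$ and a set $O$ of $n$ objects. We write $\Delta\subseteq\R^O$ for the simplex of lotteries over $O$ and $\one$ for the all-ones vector. A \emph{random assignment} is a tuple $X=(x_i)_{i\in N}\in\Delta^n$ with $\sum_{i\in N}x_i=\one$, and $\mathcal M$ is the set of these tuples. Openness is always meant relative to the ambient set.

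Agent $i$ compares lotteries by an asymmetric relation $\succ_i$, and $x\succsim_i y$ means that $y\succ_i x$ fails. The relation is \emph{continuous} if $\{(y,x)\colon y\succ_i x\}$ is open in $\Delta\times\Delta$. It is \emph{convex} if $\{y\colon y\succ_i x\}$ and $\{y\colon y\succsim_i x\}$ are convex for each $x\in\Delta$. It is an \emph{SSB} relation \citep{Fish82} if there is a bilinear function $\phi_i$ with $\phi_i(x,y)=-\phi_i(y,x)$ such that
\[
	x\succ_i y \iff \phi_i(x,y)>0. \tag{SSB preferences}
\]

A random assignment $X$ is \emph{weakly efficient} if no $Y\in\mathcal M$ has $y_i\succ_i x_i$ for all $i$. It is \emph{efficient} if no $Y\in\mathcal M$ has $y_i\succsim_i x_i$ for all $i$ and $y_i\succ_i x_i$ for some $i$. It is \emph{envy-free} if $x_i\succsim_i x_j$ for all $i,j\in N$.

We rely on the fixed-point theorem of \citet{Brou11}: every continuous map from a non-empty, compact, and convex subset of a Euclidean space to itself has a fixed point. Section~\ref{sec:cost} also uses the minimax theorem \citep{vNeu28} in the following form: for every skew-symmetric bilinear $\phi$, some $m\in\Delta$ satisfies $\phi(m,y)\ge0$ for all $y\in\Delta$.

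\section{A Pseudo-Market with Price-Dependent Preferences}\label{sec:market}

Fix arbitrary budgets $b_i>0$ with $\sum_{i\in N}b_i=1$. As in \citet{BBR26}, prices are taken from
\[
	P\coloneqq\Bigl\{p\in\R^O\colon \min_{o\in O}p_o=0\text{ and }\bigl\|p-\tfrac{p\cdot\one}{n}\one\bigr\|_1\le2\Bigr\}, \tag{price set}
\]
and agent $i$ can afford the lotteries in
\[
	B_i(p)\coloneqq\{y\in\Delta\colon p\cdot y\le b_i\}. \tag{budget set}
\]

We allow agent $i$ to have a different relation $\succ_i^p$ for each $p\in P$. Her preferences are \emph{admissible} if
\begin{enumerate}[label=\textit{(\roman*)}]
	\item $\{(y,x,p)\colon y\succ_i^p x\}$ is open in $\Delta\times\Delta\times P$, and
	\item for all $x\in\Delta$ and $p\in P$, the set $\{y\colon y\succ_i^p x\}$ is convex and does not contain $x$.
\end{enumerate}
Every continuous and convex relation $\succ_i$ is admissible, with ${\succ_i^p}={\succ_i}$ for all $p$. Let
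\[
	D_i(p)\coloneqq\{x\in B_i(p)\colon \text{no } y\in B_i(p)\text{ has } y\succ_i^p x\}. \tag{demand set}
\]
A pair $(X,p)\in\Delta^n\times P$ is a \emph{pseudo-market equilibrium} if $x_i\in D_i(p)$ for all $i\in N$ (rationality) and $\sum_{i\in N}x_i=\one$ (market-clearing).

\begin{theorem}\label{thm:main}
	Every profile of admissible preferences has a pseudo-market equilibrium. In particular, so does every profile of continuous and convex preferences.
\end{theorem}

The proof adds an auctioneer, who wants to put all weight on the most demanded objects. We first find a state to which nobody objects and then check that it is an equilibrium.

\begin{proof}
	Call the auctioneer player $0$. A \emph{state} is a point $s=(x_0,x_1,\dots,x_n)$ of $K\coloneqq\Delta^{n+1}$. It determines prices and total demand continuously by
	\[
		p\coloneqq x_0-\Bigl(\min_{o\in O}x_0(o)\Bigr)\one
		\qquad\text{and}\qquad
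		d\coloneqq\sum_{i\in N}x_i.
	\]
	We have $p\in P$ because $p-\frac{p\cdot\one}{n}\one=x_0-\frac1n\one$ is a difference of two lotteries. Define the sets of \emph{objections} at $s$ by
	\begin{align*}
		A_0(s)&\coloneqq\{y\in\Delta\colon y\cdot d>x_0\cdot d\},\\
		A_i(s)&\coloneqq\{y\in\Delta\colon p\cdot y<b_i\text{ and }(p\cdot x_i>b_i\text{ or }y\succ_i^p x_i)\}\qquad\text{for }i\in N.
	\end{align*}
	For every player $i$, the set $A_i(s)$ is convex and does not contain $x_i$. This is clear for $i=0$ and when $p\cdot x_i>b_i$, and it follows from \textit{(ii)} otherwise. By \textit{(i)}, the set $V_{i,y}\coloneqq\{s\in K\colon y\in A_i(s)\}$ is open for each $y\in\Delta$.

	\medskip\noindent\textbf{Step 1:} \emph{Some state has no objections.}
	Suppose not. Then the sets $V_{i,y}$ cover $K$, and by compactness those with $y$ in some finite set $F\subseteq\Delta$ already do. Let $w_{i,y}(s)$ be the distance from $s$ to the closed set $K\setminus V_{i,y}$, which is non-empty since it contains all states with $x_i=y$. The function $w_{i,y}$ is continuous, and it is positive exactly when $y\in A_i(s)$. By Brouwer's theorem, the map from $K$ to $K$ given by
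	\[
		x_i\mapsto\frac{x_i+\sum_{y\in F}w_{i,y}(s)\,y}{1+\sum_{y\in F}w_{i,y}(s)}\qquad(i=0,\dots,n)
	\]
	has a fixed point $s$. Since $s$ is covered, $W\coloneqq\sum_{y\in F}w_{i,y}(s)>0$ for some $i$. The fixed-point equation then reads $x_i=\frac1W\sum_{y\in F}w_{i,y}(s)\,y$. So $x_i$ is a convex combination of elements of $A_i(s)$ and hence lies in $A_i(s)$, a contradiction.

	\medskip\noindent\textbf{Step 2:} \emph{A state without objections is an equilibrium.}
	Let $e$ be a lottery that puts all probability on an object of price zero, and let $i\in N$. Then $p\cdot x_i\le b_i$, as otherwise $e\in A_i(s)$. If some $y\in B_i(p)$ had $y\succ_i^p x_i$, then by \textit{(i)} the lottery $(1-t)y+te$ would lie in $A_i(s)$ for small $t>0$. Hence $x_i\in D_i(p)$.

	Suppose that $d\ne\one$. The $n$ entries of $d$ sum to $n$, so $\max_o d_o>1>\min_o d_o$. Because $A_0(s)$ is empty, $x_0$ is supported on objects of maximal demand. It therefore has a zero entry, which gives $p=x_0$ and
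	\[
		1<\max_{o\in O}d_o=p\cdot d=\sum_{i\in N}p\cdot x_i\le\sum_{i\in N}b_i=1.
	\]
	This contradiction shows that $d=\one$.
\end{proof}

\begin{remark}
	The proof does not use convexity of $\{y\colon y\succsim_i x\}$, and Theorem~\ref{thm:main} covers preferences with non-convex demand sets. For $n=2$, identify $\Delta$ with $[0,1]$ and let $y\succ x$ if and only if $\frac14<x<y<\frac34$. This relation is admissible, and its demand set at $p=0$ is $[0,\frac14]\cup[\frac34,1]$.
\end{remark}

From now on, the agents' actual preferences $\succ_i$ do not depend on prices. The welfare properties of equilibria follow in the standard way from the identity
\begin{equation}\label{eq:total}
	\sum_{i\in N}p\cdot y_i=p\cdot\one\qquad\text{for all }Y\in\mathcal M.
\end{equation}

\begin{corollary}[\citealp{BBR26}, Corollary~1]\label{cor:weak}
	Continuous and convex preferences always admit a weakly efficient and envy-free random assignment.
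\end{corollary}
\begin{proof}
	Take an equilibrium $(X,p)$ for equal budgets. Every $x_j$ lies in $B_i(p)$, so $x_i\succsim_i x_j$. If some $Y\in\mathcal M$ had $y_i\succ_i x_i$ for all $i$, then $p\cdot y_i>b_i\ge p\cdot x_i$ for all $i$, contradicting~\eqref{eq:total}.
\end{proof}

Identity~\eqref{eq:total} also shows that $X\in\mathcal M$ is efficient if, for all $i\in N$ and $y\in\Delta$,
\begin{equation}\label{eq:support}
	y\succsim_i x_i\implies p\cdot y\ge p\cdot x_i
	\qquad\text{and}\qquad
	y\succ_i x_i\implies p\cdot y>p\cdot x_i,
\end{equation}
because a dominating random assignment would have a larger total cost than $X$.

\subsection{SSB Preferences and Cost-Minimization}\label{sec:cost}

Both theorems on SSB preferences come from letting agent $i$ value unspent money at a rate $\varepsilon_i$, which may depend on her current lottery and on prices.

\begin{lemma}\label{lem:money}
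	Let $(\phi_1,\dots,\phi_n)$ be SSB utility functions and let $\varepsilon_i\colon\Delta\times P\to\R$ be continuous for each $i\in N$. There are $X\in\mathcal M$ and $p\in P$ such that, for all $i\in N$, we have $x_i\in B_i(p)$ and
	\begin{equation}\label{eq:money}
		\phi_i(y,x_i)\le\varepsilon_i(x_i,p)\,(p\cdot y-p\cdot x_i)\qquad\text{for all }y\in B_i(p).
	\end{equation}
\end{lemma}
\begin{proof}
	Let $y\succ_i^p x$ if and only if $\phi_i(y,x)-\varepsilon_i(x,p)(p\cdot y-p\cdot x)>0$. The left-hand side is continuous in $(y,x,p)$, affine in $y$, and zero at $y=x$. These preferences are therefore admissible, and Theorem~\ref{thm:main} applies.
\end{proof}

An equilibrium $(X,p)$ satisfies \emph{cost-minimization} if each $x_i$ is a cheapest element of $D_i(p)$. Let
\[
	M_i\coloneqq\{m\in\Delta\colon \phi_i(m,y)\ge0\text{ for all }y\in\Delta\}. \tag{maximal elements}
\]
This set is compact, and it is non-empty by the minimax theorem. The next statement contains Theorem~3 of \citet{BBR26}.

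\begin{restatable}{theorem}{CostMin}\label{thm:cost}
	Every profile of SSB preferences has a pseudo-market equilibrium $(X,p)$ with cost-minimization such that $p\cdot x_i\le p\cdot m$ for all $i\in N$ and $m\in M_i$.
\end{restatable}

The proof, given in Appendix~\ref{app:cost}, applies Lemma~\ref{lem:money} with a rate that is positive only if the agent pays more than the cost of her cheapest maximal element. In equilibrium, this rate has to vanish.

Following \citet{BBR26}, we say that $\succ_i$ satisfies \emph{strict maximality} if $m\succ_i y$ whenever $m\in M_i$ and $y\notin M_i$. For completeness, we include their consequence of Theorem~\ref{thm:cost}, with essentially their argument.

\begin{corollary}[\citealp{BBR26}, Corollary~3]
	SSB preferences that satisfy strict maximality always admit an efficient and envy-free random assignment.
\end{corollary}
\begin{proof}
	Take $(X,p)$ from Theorem~\ref{thm:cost} for equal budgets. Envy-freeness and the second implication in~\eqref{eq:support} hold as in the proof of Corollary~\ref{cor:weak}. For the first implication, suppose that $y\succsim_i x_i$ and $p\cdot y<p\cdot x_i$. Then $y\notin M_i$ by Theorem~\ref{thm:cost}, so strict maximality gives $x_i\notin M_i$ and thus $m\succ_i x_i$ for any $m\in M_i$. For small $t>0$, the lottery $(1-t)y+tm$ is affordable and, by bilinearity, strictly preferred to $x_i$. This contradicts $x_i\in D_i(p)$.
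\end{proof}

\section{Efficiency and Approximate Envy-Freeness for SSB Preferences}

Without strict maximality, efficiency and envy-freeness can be incompatible \citep[Theorem~1]{BBR26}. For $\alpha>0$, a random assignment $X$ is \emph{$\alpha$-envy-free} if
\[
	\phi_i(x_j,x_i)\le\alpha\qquad\text{for all }i,j\in N. \tag{$\alpha$-envy-freeness}
\]
A constant rate in Lemma~\ref{lem:money} reconciles this notion with efficiency.

\begin{theorem}[\citealp{BBR26}, Theorem~5]\label{thm:alpha}
	For every $\alpha>0$, every profile of SSB utility functions admits an efficient and $\alpha$-envy-free random assignment.
\end{theorem}
\begin{proof}
	Apply Lemma~\ref{lem:money} with $b_i=1/n$ and $\varepsilon_i\equiv\alpha$. Since $x_j\in B_i(p)$, inequality~\eqref{eq:money} gives
	\[
		\phi_i(x_j,x_i)\le\alpha\,(p\cdot x_j-p\cdot x_i)\le\alpha/n\le\alpha.
	\]
	Both implications in~\eqref{eq:support} hold for $y\in B_i(p)$ by~\eqref{eq:money}, and for $y\notin B_i(p)$ because $p\cdot y>b_i\ge p\cdot x_i$. Hence $X$ is efficient.
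\end{proof}

\begin{remark}
	Lemma~\ref{lem:money} and Theorem~\ref{thm:alpha} remain true, with the same proofs, if each $\phi_i$ is merely continuous, skew-symmetric, and concave in its first argument. This includes $\phi_i(y,x)=u_i(y)-u_i(x)$ for every continuous and concave $u_i\colon\Delta\to\R$.
\end{remark}

\section{Conclusion and Discussion}

We derived the three existence theorems of \citet{BBR26} from one application of Brouwer's theorem. Working with objections removes the analysis of demand correspondences, and giving value to unspent money removes the separate fixed-point constructions for SSB preferences.

The proof of Theorem~\ref{thm:main} is by contradiction and does not provide an algorithm. Some form of fixed-point argument is to be expected, since computing an exact equilibrium is FIXP-complete already for vNM utilities \citep{LTY26}.

\appendix

\section{SSB Preferences and Cost-Minimization}\label{app:cost}

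\CostMin*
\begin{proof}
	The function $c_i(p)\coloneqq\min_{m\in M_i}p\cdot m$ is continuous, since $|c_i(p)-c_i(q)|\le\|p-q\|_\infty$. Take $(X,p)$ from Lemma~\ref{lem:money} with
	\[
		\varepsilon_i(x,p)\coloneqq\max\{0,\;p\cdot x-c_i(p)\}.
	\]
	Fix $i\in N$ and choose $m\in M_i$ with $p\cdot m=c_i(p)$. If $p\cdot m<p\cdot x_i$, then $m\in B_i(p)$, and~\eqref{eq:money} yields the contradiction
	\[
		0\le\phi_i(m,x_i)\le-(p\cdot x_i-p\cdot m)^2<0.
	\]
	Hence $p\cdot x_i\le c_i(p)$ and $\varepsilon_i(x_i,p)=0$. Inequality~\eqref{eq:money} now says that $x_i\in D_i(p)$ for the actual preferences $\succ_i$.

	It remains to show that no $y\in\Delta$ with $p\cdot y<p\cdot x_i$ lies in $D_i(p)$. Such a $y$ costs less than $c_i(p)$, so $y\notin M_i$ and $\phi_i(z,y)>0$ for some $z\in\Delta$. As $p\cdot y<b_i$, the lottery $y'\coloneqq(1-t)y+tz$ is affordable for small $t>0$, and $\phi_i(y',y)=t\,\phi_i(z,y)>0$. Thus $y\notin D_i(p)$.
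\end{proof}

\end{document}
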